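\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\per}{\textsf{per}}

\title{The Exact Comparison Complexity of On-Line String Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
String matching asks for all occurrences of a pattern of length $m$ in a text of length $n$. Suppose that the text is seen through a sliding window of length $m$ and can be accessed only by testing a text letter and a pattern letter for equality. The hardest patterns then require about $(1+c/m)n$ tests. Since the work of Cole, Hariharan, Paterson, and Zwick in the early 1990s, $c$ has been known to lie between $16/7$ and $8/3$.

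We show that $c=12/5$. We give an on-line algorithm that makes at most $n+\frac{12}{5m}(n-m)$ comparisons for every pattern and text. For every $m\ge 80$, we construct a pattern on three letters for which every on-line algorithm makes at least $(1+\frac{12}{5m+80})n-\cO(m)$ comparisons on some text. If text letters may also be compared with each other, we show that the constant lies between $16/7$ and $12/5$.
\end{abstract}

\section{Introduction}

Given a pattern $P$ of length $m$ and a text $T$ of length $n$, the string matching problem is to find every position at which $P$ occurs in $T$. We study its \emph{exact comparison complexity}. The algorithm knows $P$, learns about $T$ only through questions of the form ``$T[t]=P[i]$?'', and pays one unit per question. It is \emph{on-line} if it sees $T$ through a window of length $m$ that moves to the right, and decides whether the window holds an occurrence before moving it.

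Every letter of a reported occurrence must take part in a successful comparison. A text covered by occurrences therefore costs at least $n$ comparisons, and the question is how many more an adversary can force.

\begin{example}
Let $P=\texttt{aba}$, and suppose that an occurrence has just been found. The text may continue with \texttt{ba} or with \texttt{aba}, and both continuations complete another occurrence. They differ in each of the next two positions, so the adversary can make the next comparison fail. This forces one extra comparison for every three letters.
\end{example}

Let $C(m)$ be the number of comparisons per text letter that on-line algorithms need for the hardest pattern of length $m$; see Section~\ref{sec:prelim} for the definition. Cole and Hariharan~\cite{CH97} proved that $C(m)\le 1+\frac{8}{3(m+1)}$. Cole, Hariharan, Paterson, and Zwick~\cite{CHPZ95} proved a lower bound of about $1+\frac{9}{4(m+1)}$. Their strongest bound is $1+\frac{16}{7m+27}$, for infinitely many $m$; see~\cite{CHPZ93,CH97}. To our knowledge, neither side has been improved since.

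\paragraph*{Motivation.}
Equality tests are the natural cost measure for algorithms that assume nothing about the alphabet, and they have been counted since the first linear-time algorithms~\cite{KMP77}. The leading term $n$ and the order $n/m$ of the second term are known. What remains is the coefficient of the second term. It measures how hard it can be to tell apart the different ways in which a string overlaps itself.

\paragraph*{Contributions and Paper Organization.}
We close the gap by proving that
\[
C(m)=1+\frac{12}{5m}-\cO(m^{-2}).
\]

{\bf 1.} We show that $C(m)\ge 1+\frac{12}{5m+80}$ for every $m\ge 80$. The period of the hard pattern contains two alternating stretches. A shift that puts the first in phase with the second puts the second out of phase with the first. See Section~\ref{sec:lower}.

{\bf 2.} We give an on-line algorithm that makes at most $n+\frac{12}{5m}(n-m)$ comparisons. This is below the bound of~\cite{CH97} for all $m\ge10$ and $n>m$; that bound was also the best known without the on-line restriction. We optimize only the number of comparisons. Our bookkeeping takes time polynomial in $m$ per comparison, whereas the algorithm of~\cite{CH97} runs in linear time after preprocessing. See Section~\ref{sec:upper}.

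{\bf 3.} We prove a lower bound of $1+\frac{16}{7m+66}$ for on-line algorithms that may also compare two text letters. As far as we know, the best previous constant in this stronger model was $9/4$~\cite{CHPZ95}. We do not determine the exact constant for this model. See Section~\ref{sec:tt}.

Section~\ref{sec:related} reviews earlier work and the ideas we take from it. Section~\ref{sec:concl} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Strings.}
Positions start at $0$, and $S[i\dd j)$ denotes the fragment $S[i]\cdots S[j-1]$. A string $X$ \emph{ends at} $j$ in $S$ if $S[j-|X|\dd j)=X$. A positive integer $q$ is a \emph{period} of $S$ if $S[i]=S[i+q]$ whenever both letters exist, and $\per(S)$ is the smallest period. A \emph{border} of $S$ is a proper prefix, possibly empty, that is also a suffix. Thus $q\le|S|$ is a period if and only if $|S|-q$ is a border length. A string is \emph{unary} if all its letters are equal, and \emph{primitive} if it is not a power of a shorter string.

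\begin{fact}[\cite{FW65}]\label{f:fw}
If $S$ has periods $q$ and $q'$ with $q+q'\le|S|$, then it has period $\gcd(q,q')$.
\end{fact}

The next two facts are folklore. For the first, see, e.g., the proof of~\cite[Lemma 2]{RPM25}.

\begin{fact}\label{f:overlap}
If two fragments with period $q$ share at least $q$ positions, their union has period $q$.
\end{fact}

\begin{fact}\label{f:ap}
If a string $Z$ occurs at least twice in a string of length at most $2|Z|$, these occurrences form an arithmetic progression. Its difference $q$ is a period of $Z$. In any string with period $q$, all occurrences of $Z$ are congruent modulo $q$.
\end{fact}
\begin{proof}
If two consecutive occurrences are at distance $q\le|Z|$, their union has period $q$. Moreover, $Z[0\dd q)$ is primitive, as otherwise there would be an occurrence between them. Two successive distances sum to at most $|Z|$, so by Fact~\ref{f:fw} and primitivity both equal their greatest common divisor. The last claim holds because a primitive string differs from its nontrivial rotations.
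\end{proof}

\paragraph*{Problem Definition.}
Algorithms are deterministic. As usual in this model, the text may contain a letter that does not occur in $P$. A comparison \emph{succeeds} if the two letters are equal and \emph{fails} otherwise.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{On-Line String Matching}\\
{\bf Input:} A known pattern $P$ of length $m$ and a text $T$ of length $n\ge m$. The text is accessed by comparisons ``$T[t]=P[i]$?'' with $t$ in a window $[c,c+m)$. Initially $c=0$, and $c$ can only increase.\\
{\bf Output:} For each $c\in[0,n-m]$, whether $T[c\dd c+m)=P$. The answer for $c$ must be given before the window moves past $c$.
\end{minipage}}
\medskip

Let $c_P(n)$ be the least worst-case number of comparisons of an algorithm for this problem. We set $C(P)=\limsup_{n\to\infty}c_P(n)/n$ and $C(m)=\max_{|P|=m}C(P)$.

\section{A Lower Bound from Three Periods}\label{sec:lower}

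As in~\cite{GG91,CHPZ95}, the adversary keeps the text covered by occurrences and delays the choice of the next one. For a period $s\le m$ of $P$, let $T_s=P[0\dd s)\cdot P$. The pattern occurs in $T_s$ at positions $0$ and $s$.

\begin{lemma}\label{l:adv}
Let $p=\per(P)$, and let $s_1,s_2\le m$ be periods of $P$ with $2p<s_1<s_2<3p$. Suppose that every comparison that involves only positions smaller than $m+p$ and succeeds on $T_p$ has the same outcome on $T_{s_1}$ as on $T_{s_2}$. Then $c_P(n)\ge(1+2/s_2)n-\cO(m)$.
\end{lemma}
\begin{proof}
By Fact~\ref{f:fw}, $s_1-p$ is not a period of $P$, and neither is $s_2-s_1<p$. So $P$ does not occur at $p$ in $T_{s_1}$, or at $s_1$ in $T_{s_2}$.

The adversary fixes the prefix $P$ and extends it in steps. At the start of a step, we renumber positions so that the fixed prefix ends with an occurrence at $0$. No position from $m$ on has been compared.

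The adversary gives the common answer as long as $T_p$, $T_{s_1}$, and $T_{s_2}$ agree. Meanwhile the algorithm cannot decide position $p$, so it compares only positions smaller than $m+p$. Eventually it makes a comparison on which the three strings disagree, and the adversary answers that it fails. If it fails on $T_p$, the adversary fixes $T_p$ and the step ends.

Otherwise it fails on both $T_{s_1}$ and $T_{s_2}$. The algorithm now cannot decide position $s_1$ until it makes a comparison, below position $m+s_1$, on which these two strings disagree. The adversary makes this comparison fail too, and fixes the string consistent with that answer.

A step thus adds $p<s_2/2$ letters and one failure, or at most $s_2$ letters and two failures. The adversary continues until the fixed prefix has length $N>n-s_2$, and completes the text with letters of $P$. It has forced at least $2(N-m)/s_2$ failures. Each of the first $N$ positions also needs a successful comparison. Otherwise we could put there a letter absent from $P$, which changes the output but none of the answers.
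\end{proof}

\begin{theorem}\label{t:lower}
For every $m\ge80$, there is a pattern $P\in\{\texttt{a},\texttt{b},\texttt{c}\}^m$ with
$c_P(n)\ge\left(1+\frac{12}{5m+80}\right)n-\cO(m)$.
\end{theorem}
\begin{proof}
Choose $h\ge6$ with $12h+8\le m\le12h+19$. Let $B=(\texttt{ab})^h\texttt{a}$ and $u=B\,\texttt{ccc}\,B\,\texttt{ab}$, and put $p=|u|=4h+7$. Define $R[t]=u[t\bmod p]$ for all integers $t$, and let $P=R[0\dd m)$. Since $u$ is primitive and $m\ge2p$, we have $\per(P)=p$.

Let $s_1=2p+2h+4$ and $s_2=s_1+2=10h+20\le m$. As $t$ ranges over $[0,p)$, we read the following strings, cut into parts of lengths $2h+4$, $2h+1$, and $2$:
\[
\begin{array}{l|c|c|c}
R[t] & B\,\texttt{ccc} & B & \texttt{ab}\\
R[t-s_1] & \texttt{c}\,B\,\texttt{ab} & B & \texttt{cc}\\
R[t-s_2] & \texttt{ccc}\,B & B & \texttt{ba}
\end{array}
\]
In the left part, the first row has \texttt{a} at even positions and the other rows have it at odd positions. The copies of \texttt{c} in the first row meet no other copy. Hence each lower row agrees with the first row in the middle part and nowhere else.

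Since $m\le3p-2$, the interval $[s_1,m)$ lies in the middle part modulo $p$. So $s_1$ and $s_2$ are periods of $P$. For $t\in[m,m+p)$ and $s\in\{p,s_1,s_2\}$, we have $T_s[t]=R[t-s]$. Lemma~\ref{l:adv} therefore applies, and $s_2\le(5m+80)/6$.
\end{proof}

\section{An Optimal Algorithm}\label{sec:upper}

\paragraph*{High-Level Idea.}
After an occurrence of $P$, each period of $P$ gives a possible start for the next occurrence. We will advance by $s$ positions with at most $s+2$ comparisons. If $s<5m/6$ we will use at most $s+1$, and if $s<m/2$ at most $s$. In all three cases the cost is at most $s+\frac{12s}{5m}$.

The basic rule is to compare the rightmost position at which the earliest possible occurrence disagrees with another one. This rule needs help in two situations. The first is a \emph{tie}, in which one failure could leave two starts smaller than $5m/6$. A tie forces a periodic border longer than $m/6$, and we use this border to find better comparisons. The second is a family of \emph{special} patterns that consist mostly of long runs of one letter.

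\paragraph*{Roadmap.}
Section~\ref{sec:comb} proves the facts about periods that we need. Section~\ref{sec:main} describes the algorithm and analyzes the basic rule. Section~\ref{sec:func} treats ties and special patterns.

For a unary pattern, one comparison per text letter suffices. From now on $P$ is not unary, $p=\per(P)$, and $R$ is the two-sided infinite string with $R[t]=P[t\bmod p]$.

\subsection{Combinatorial Lemmas}\label{sec:comb}

The string $R$ has no period $q<p$. For such $q$, a \emph{$q$-block} is a maximal interval of length at least $q$ on which $R$ has period $q$. Every $q$-block is shorter than $p+q$, and its translates by multiples of $p$ are $q$-blocks. By Fact~\ref{f:overlap}, distinct $q$-blocks share fewer than $q$ positions. Thus, if two intervals $[x,y)$ and $[x',y')$ of length at least $q$ lie in distinct $q$-blocks, then
\begin{equation}\label{e:sep}
y-x'<q\qquad\text{or}\qquad y'-x<q.
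\end{equation}

\begin{lemma}\label{l:occ}
If a non-unary string $X$ of length $h<p$ occurs in $R$ at $N$ residues modulo $p$, then $2N-1\le p-h+2$.
\end{lemma}
\begin{proof}
We may assume that $N\ge2$. Let $q=\per(X)\in[2,h]$. Consecutive occurrences are at distance at least $q$. Some distance exceeds $h-q$, since otherwise $R$ would have period $q$ by Fact~\ref{f:overlap}. Hence $p\ge(N-1)q+h-q+1\ge2(N-2)+h+1$.
\end{proof}

The next two lemmas are the source of the threshold $m/6$.

\begin{lemma}\label{l:border}
Let $q<p$ and $L>m/6$. Suppose that $L+q$ is a border length of $P$ and that $R[-q\dd L+q)$ has period $q$.
\begin{enumerate}
\item[(a)] At most one border of $P$ of length at most $m/2$ does not have period $q$.
\item[(b)] If $m>2p$, the $q$-blocks containing $[-q,L+q)$ and $[m-L-q,m)$ are translates of each other by a multiple of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
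(a) A border without period $q$ is longer than $X=P[0\dd L+q)$, so it begins and ends with $X$. These two copies share fewer than $q$ positions, so the border is longer than $2L$. If there were two such borders of length at most $m/2$, the longer one would have a period $\delta<m/2-2L<L$. Any two of its positions at distance $q$ could then be moved into the prefix $X$ by a multiple of $\delta$. It would have period $q$, a contradiction.

(b) Suppose not, and choose $i\ge2$ with $ip<m\le(i+1)p$. Apply~\eqref{e:sep} to $[ip-q,ip+L+q)$ and $[m-L-q,m)$. As $m>ip$, we get $m>ip+2L+q$. Then $p\ge m-ip>2L$, and so $m>2p+2L>6L$, a contradiction.
\end{proof}

\begin{lemma}\label{l:column}
Let $m\le2p$, $q<p$, $L>m/6$, and $D=m-p-L>0$. Let $E$ be a positive multiple of $q$ such that $R[-E\dd L+E)$ has period $q$. Then there is an integer $t$ such that all but exactly one of the entries
\[
R[t],\quad R[t-D+E],\ R[t-D+E-q],\ \ldots,\ R[t-D]
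\]
are equal, and the exception is the first, the second, or the last entry.
\end{lemma}
\begin{proof}
Suppose that there is no such $t$. We claim that if $[x,y)$ is a $q$-block of length at least $E+q$, then its \emph{image} $[x+D,y+D-E)$ is a $q$-block.

Let $\pi$ be the two-sided infinite string with period $q$ that agrees with $R$ on $[x,y)$. For $t$ in the image, all entries after the first equal $\pi[t-D]$. Our assumption then gives $R[t]=\pi[t-D]$. For $t=x+D-1$, the only entry after the first that differs from $\pi[t-D]$ is the last. For $t=y+D-E$, it is the second. In these two cases our assumption gives $R[t]\ne\pi[t-D]$. This proves the claim.

Let $C_0$ be the $q$-block containing $[-E,L+E)$, and let $C_{i+1}$ be the image of $C_i$ whenever $|C_i|\ge E+q$. Then
\[
C_i\supseteq[\,iD-E,\ iD+L+E-iE\,)\qquad\text{and}\qquad|C_i|=|C_0|-iE.
\]
For $i\ge1$, the block $C_i$ is shorter than $C_0$, so it is neither $C_0$ nor $C_0+p$. We apply~\eqref{e:sep} three times, using $q\le E$ and $p\ge D+L$. The latter restates $m\le2p$.

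The block $C_1$ exists, and comparing it with $C_0$ gives $D>L+E$. Also $6L>m\ge2D+2L$. Hence $D<2L$ and $E<L$.

It follows that $C_2$ exists. Comparing it with $C_0+p$ gives $2D-E>p+L$ or $p>2D+L-E$. The first option implies $D>2L$, so the second holds. Thus $6L>m>3D+2L-E>5L+2E$, and $2E<L$.

It follows that $C_3$ exists. Comparing it with $C_0+p$ gives $3D-E>p+L$ or $p>3D+L-2E$. The first option, together with $p>2D+L-E$, implies $D>2L$. The second implies $m>4D+2L-2E>6L$. Both are impossible.
\end{proof}

\subsection{Main Algorithm}\label{sec:main}

\paragraph*{Candidates.}
A \emph{candidate} is a position $c$, viewed as the possible start of an occurrence. It \emph{predicts} the letter $P[t-c]$ at each $t\in[c,c+m)$. It is \emph{live} until a comparison contradicts one of its predictions and thereby \emph{eliminates} it. Two candidates \emph{conflict} at $t$ if they predict different letters there. The smallest live candidate is the \emph{leader}. The window always starts at the leader, and the algorithm halts when the leader exceeds $n-m$.

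A \emph{duel} takes the rightmost position $t$ at which a live candidate conflicts with the leader, and compares $T[t]$ with the leader's prediction. A failure eliminates the leader. A success eliminates some candidate that is at most $t$.

The algorithm works in rounds of two phases. In the first round, all candidates are initially live.

\paragraph*{Phase 1.}
We make comparisons, as specified below, and finish in a state in which no live candidate conflicts with the leader. This leader is the \emph{winner} $s$ of the round. No position is compared again after a success. The first round uses only duels.

\paragraph*{Phase 2.}
We compare the unknown letters of $T[s\dd s+m)$ with the predictions of $s$, from right to left. If all comparisons succeed, we have found an occurrence. Otherwise we stop at the first failure, at a position $z$. It eliminates every live candidate up to $z$, since they all agree with $s$.

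After such a failure we pretend that $T[s\dd s+m)$ has been overwritten by $P$, and we suppress all later reports of occurrences that start at or before $z$. The overwriting changes no letter after $z$, so the output remains correct.

In both cases we renumber positions so that $s$ becomes $0$. Every round after the first thus begins in the same state: $T[0\dd m)=P$, and no position from $m$ on has been compared. The live candidates are the periods of $P$ in $[1,m]$, which we call \emph{old}, and all positions greater than $m$, which we call \emph{new}. An old candidate $c$ is \emph{long} if its border length $m-c$ exceeds $m/6$.

The first leader is $p$, and its window ends at $F=m+p$. The other old multiples of $p$ agree with $p$ throughout this window and are eliminated together with it. We treat them and $p$ as one candidate. Every other old candidate exceeds both $p$ and, by Fact~\ref{f:fw}, $m-p$. In particular, it exceeds $m/2$.

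\paragraph*{Accounting.}
A comparison of Phase~1 is \emph{wasted} if it fails or is made at a position smaller than the winner $s$. It is \emph{chargeable} if it eliminates a candidate smaller than $s$, and we then charge it to one such candidate. Every wasted duel is chargeable, and no candidate is charged twice. So the first round makes at most $s+m$ comparisons.

For a later round with $W$ wasted comparisons, the \emph{excess} is $W-\max(0,s-m)$. The round makes at most $\min(s,m)+W$ comparisons, which is $s$ plus the excess. Equivalently,
\begin{equation}\label{e:excess}
\text{excess}=\#\{\text{failures in Phase 1}\}-\#\{t\in[m,s):\text{no comparison at $t$ succeeds}\}.
\end{equation}
For an old winner, the excess is simply the number of failures in Phase~1.

\begin{definition}
A round is \emph{cheap} if its excess is at most $2$, is at most $1$ when the winner is long, and is $0$ when the winner is $p$ and $m>2p$.
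\end{definition}

A cheap round has excess at most $\frac{12s}{5m}$. It remains to specify Phase~1 so that every round after the first is cheap. From now on, all failures that we count are those of Phase~1.

\paragraph*{The Scan.}
Let $a$ be the last letter of $P$. Suppose that $P$ begins with exactly $k\ge0$ copies of $a$ and ends with exactly $k'\ge1$ copies. Put $\kappa=\min(k,k')$, which is the length of the longest unary border. Let $\lambda$ be the length of the longest run of $a$'s in $R$. We call $P$ \emph{special} if $\lambda+\kappa>p$. Special patterns are treated in Section~\ref{sec:func}.

For other patterns, Phase~1 begins with the \emph{scan}, a sequence of duels with leader $p$. These move from right to left in $[m,F)$. If no conflict remains, $p$ wins with no failure. Otherwise the scan \emph{stops} at some position $r$, in one of two ways.
\begin{itemize}
\item The next duel would be at $r$, and at least two live long candidates conflict with $p$ there. This is a \emph{tie}. Instead of the duel, we call \textsc{PeriodicTie} if $m>2p$ and \textsc{AperiodicTie} otherwise.
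\item There is no tie at $r$, and the duel at $r$ fails.
\end{itemize}
In either case we then finish Phase~1 by duels.

Write $\ell=F-1-r<p$, and let $\alpha Z$ be the suffix of $P$ of length $\ell+1$, where $\alpha$ is a letter. So $p$ predicts $\alpha$ at $r$ and $Z$ on $(r,F)$. When the scan reaches $r$, the live candidates are exactly the old and new ones that do not conflict with $p$ in $(r,F)$. For such a candidate $c\le r$, the string $Z$ ends at $F-c$ in $P$. For such a candidate $c\in(r,F)$, the number $F-c$ is a border length.

\begin{lemma}\label{l:second}
Let $c$ be an old candidate that is live when the scan reaches $r$ and conflicts with $p$ at $r$.
\begin{enumerate}
\item[(a)] We have $m-c\le\ell$.
\item[(b)] If $c'>c$ is another old candidate that is live at that time, then the rightmost conflict of $c$ and $c'$ is at $r+c'-p$, and $\ell\ge k'$.
\item[(c)] Suppose that $c$ is the leader at some later time and that only duels follow. Then at most one old candidate survives the next failure. Each of these duels that succeeds and eliminates an old candidate is at a position greater than $r$.
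\end{enumerate}
\end{lemma}
\begin{proof}
(a) The string $P[0\dd F-c)=P[0\dd p)\cdot P[0\dd m-c)$ ends with a border of length $m-c$. So $c$ agrees with $p$ on the last $m-c$ positions before $F$.

(b) Let $e=c'-c\le\ell$. As $Z$ ends at both $F-c'$ and $F-c$, it has period $e$, and $Z[e-1]$ is the prediction of $c$ at $r$. Hence $Z[e-1]\ne\alpha$. So $\alpha Z$ is not unary, which gives $\ell\ge k'$. Also, the largest $i$ with $P[i]\ne P[i+e]$ is $m-\ell-1$. The rightmost conflict is therefore at $c'+m-\ell-1=r+c'-p$.

(c) A duel with leader $c$ at which a live old $c'$ conflicts with $c$ must be at their rightmost conflict. By (b), these positions are distinct and greater than $r$. An old candidate that survives the failure becomes the leader, so no successful duel eliminates it.
\end{proof}

The successes of the scan can be wasted when the winner lies beyond $r$. The next lemma bounds this loss.

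\begin{lemma}\label{l:count}
Suppose that the scan stops at $r$, the winner is $s>r$, and every wasted comparison is chargeable. If $P$ is not special, the excess is at most $2$. The same holds for special $P$ if $\ell<k'$ and at least two candidates up to $r$ survive the failed duel at $r$.
\end{lemma}
\begin{proof}
Let $h=\max(0,F-s)\le\ell$, which is a border length. Let $W'$ count the wasted comparisons that are not charged to candidates in $[F,s)$. It suffices to show that $W'\le p-h+2$.

Let $N(i)$ be the number of residues modulo $p$ at which the length-$i$ suffix of $P$ ends in $R$. At most $N(i)$ border lengths lie in $[i,p)$. Let $\beta$ be the number of border lengths in $(h,p)$. We claim that
\begin{equation}\label{e:count}
W'\le(i-h)+N(i)+\beta\qquad\text{for every }i\in[h,\ell].
\end{equation}
The scan wastes at most $i-h$ comparisons in $[F-i,F)$. Every other comparison counted by $W'$ is charged to a candidate $c<F-h$ that does not conflict with $p$ in $[F-i,F)$. Put $j=F-c$. At most $\beta$ of these candidates have $j$ equal to a border length below $p$. For each of the others, $j>i$ and the length-$i$ suffix of $P$ ends at $j$.

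These remaining values of $j$ are distinct modulo $p$. Indeed, for a new candidate, $j\in[1,p)$ is not a border length. For an old candidate $c\ne p$, the residue is the border length $m-c$, and $c$ is not a multiple of $p$. For $c=p$, it is the border length $m\bmod p$. This proves~\eqref{e:count}.

\emph{Case 1: $h>k'$.} The suffix of length $h$ is not unary, and $\beta\le N(h)-1$. Take $i=h$ in~\eqref{e:count} and apply Lemma~\ref{l:occ}.

\emph{Case 2: $h\le k'\le\ell$.} Let $\rho$ be the number of maximal runs of at least $k'$ copies of $a$ per period of $R$. Then $N(k'+1)\le\rho$, so $\beta\le\kappa+\rho$. Taking $i=k'$ gives
\[
W'+h\le k'+\kappa+N(k')+\rho.
\]
If $\rho=1$, then $N(k')=\lambda-k'+1$, and the right side is $\lambda+\kappa+2\le p+2$. Suppose that $\rho\ge2$. Each run is followed by another letter, so $N(k')\le p-\rho k'$. The right side is then at most $p+2k'-\rho(k'-1)\le p+2$.

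\emph{Case 3: $\ell<k'$.} By Lemma~\ref{l:second}(b) there is no tie, so the comparison of $T[r]$ with $a$ failed. Suppose that $M$ candidates $c\le r$ survive it. For each of them, a letter other than $a$ followed by $a^\ell$ ends at $F-c$. These ends are distinct modulo $p$, as above, and such strings cannot overlap. Hence $M(\ell+1)\le p$. At most $\min(\ell,\kappa)$ candidates in $(r,F)$ survive, so
\[
W'+h\le\ell+1+M+\min(\ell,\kappa).
\]
For $M\ge2$ this is at most $M(\ell+1)+1\le p+1$. For $M\le1$ the pattern is not special, and it is at most $\lambda+\kappa+2\le p+2$.
\end{proof}

\begin{lemma}\label{l:plain}
Suppose that the scan stops with a failure at $r$ and that only duels follow. If $P$ is not special, the round is cheap. The same holds for special $P$ if $\ell<k'$ and at least two candidates up to $r$ survive that failure.
\end{lemma}
\begin{proof}
The failure eliminates $p$, and every surviving old candidate conflicts with $p$ at $r$. At most one survivor is long, and if there is one, it is the leader. So a long winner sees exactly one failure. By Lemma~\ref{l:second}(c), at most one old candidate survives a second failure, and none survives a third. So any old winner sees at most two.

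Let the winner $s$ be new. If $s\le r$, no wasted success eliminates an old candidate, again by Lemma~\ref{l:second}(c). At most three comparisons are then charged to old candidates and at most $s-m-1$ to new ones, so the excess is at most $2$. If $s>r$, apply Lemma~\ref{l:count}.
\end{proof}

\subsection{The Functions of the Algorithm}\label{sec:func}

\paragraph*{The Structure of a Tie.}
Suppose that $P$ is not special and there is a tie at $r$. If $Z$ ends at $p+b$ in $P$, with $0\le b\le\ell$, then $P[0\dd b)$ is a suffix of $Z$. So $m-b$ is a live old candidate. Conversely, every live old candidate with border length at most $\ell$ arises in this way. By Lemma~\ref{l:second}(a), this includes the tied candidates. By Fact~\ref{f:ap}, these occurrences of $Z$ form a progression with some difference $q\le\ell$.

Let $U$ be the $q$-block that contains them. It starts at a positive position, because it ends at $p+q$ or later and is shorter than $p+q$. Extend the progression to the left as far as the first occurrence of $Z$ in $U$. Write the ends of its occurrences as $F-c_1>\cdots>F-c_K$. Then
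\[
m-\ell\le c_1<\cdots<c_K\le r,\qquad c_i=c_1+(i-1)q.
\]
All $c_i$ are live, and $c_1$ and $c_2$ are long.

The candidates $c_1,\ldots,c_{K-1}$ all predict $\gamma=Z[q-1]$ at $r$. One of them is tied, so $\gamma\ne\alpha$. Hence $\alpha Z$ does not have period $q$. Also $p<c_1$, and so $m-p>\ell$. The only other live candidates up to $c_K$ are old candidates $o\ne p$ with $m-o>\ell$. We call these \emph{outliers}.

\begin{lemma}\label{l:tie}
At a tie, the following hold.
\begin{enumerate}
\item[(a)] If $m>2p$, then $c_K$ is a multiple of $p$.
\item[(b)] There is at most one outlier. If there is one, then $m>2p$ and $c_K\le m$.
\item[(c)] If the winner is $s>\max(m,c_K)$ and every wasted comparison is chargeable, then the excess is at most $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L=m-c_2>m/6$. The string $Z$ has length at least $L+q$ and ends at $p+L$ and at $p+L+q$. So the hypotheses of Lemma~\ref{l:border} hold.

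(a) The $q$-block containing $[m-\ell,m)$ starts at $m-\ell$, since $\alpha Z$ does not have period $q$. By Lemma~\ref{l:border}(b), $U$ is a translate of this block by a multiple of $p$. Thus $F-c_K\equiv m\pmod p$.

(b) A border longer than $\ell$ ends with $\alpha Z$. By Lemma~\ref{l:border}(a), at most one border length therefore lies in $(\ell,m/2]$. The border length of an outlier lies in this range. If $m\le2p$, so does $m-p$. If $m>2p$ and $c_K>m$, so does $F-c_K=m-(c_K-p)$. These last two border lengths belong to multiples of $p$, and hence exclude an outlier.

(c) By Lemma~\ref{l:count} we may assume that $s\le r$, so the scan wasted nothing. At the tie there are at most $K+1$ live candidates up to $c_K$: if there is an outlier, then $c_K$ is an old multiple of $p$ and is counted with $p$. Let $c\le s$ be the next live candidate after $c_K$. The occurrence of $Z$ that ends at $F-c$ is not contained in $U$. So it shares fewer than $q$ positions with the one that ends at $F-c_K$, and
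\[
c\ge c_K+\ell-q+1\ge m+(K-2)q+1\ge m+K-1.
\]
At most $K+1+(s-c)\le s-m+2$ comparisons are wasted.
\end{proof}

\paragraph*{The \textsc{PeriodicTie} Function.}
Here $m>2p$, so no failure is allowed if $p$ wins. We use predictions of $p$ to test $c_1,\ldots,c_{K-1}$ one at a time.

Let $f$ be the right endpoint of the $q$-block $U-p$. Then $R[0\dd f)$ has period $q$, $R[f]\ne R[f-q]$, and $f\ge m-c_1$. Put $g=c_K$ if there is no outlier, and $g=p+o$ if there is an outlier $o$. Define
\[
t_i=g+f-(K-i)q\qquad(1\le i<K).
\]
The function compares $T[t_1],\ldots,T[t_{K-1}]$, in this order, with the predictions of $p$. It stops early if a comparison fails.

\begin{lemma}\label{l:periodic}
A round that calls \textsc{PeriodicTie} is cheap.
\end{lemma}
\begin{proof}
We first check that $m\le t_1$, $g+f<F$, and $c_i\le t_i$, and that $R$ has period $q$ on $[t_1,g+f)$ while $R[g+f]\ne R[g+f-q]$.

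If there is no outlier, then $t_i=c_i+f\ge m$. By Lemma~\ref{l:tie}(a) and its proof, $U-p+g=[m-\ell,g+f)$ is a $q$-block. It is shorter than $p+q\le p+\ell$, so $g+f<F$.

If there is an outlier $o$, its border $P[0\dd m-o)$ equals $R[g\dd F)$. This border does not have period $q$, so it is longer than $f$. Moreover, $(K-1)q=c_K-c_1\le m-c_1\le f$, so $t_1\ge g>m\ge c_i$. This gives all the assertions. It also shows that $o$ agrees with $p$ at every $t_i$.

As $c_K$ is a multiple of $p$, a candidate $c_j\le t_i$ with $j\ge i$ predicts $R[g+f-(j-i)q]$ at $t_i$. The prediction of $p$ there equals $R[g+f-q]$. Hence a success at $t_i$ eliminates $c_i$ and no later $c_j$. A failure eliminates $p$, the outlier, and every $c_j$ with $c_i<c_j\le t_i$.

After a failure at $t_i$, the only old candidate that can be live is $c_i$. If the function has no failure, the only live old candidates are $p$ and the outlier. So $p$ can win only with no failure, and any other old winner sees exactly one.

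Let the winner $s$ be new. If $s>c_K$, every wasted comparison is chargeable, and Lemma~\ref{l:tie}(c) applies. Suppose that $s\le c_K$, so that there is no outlier. If the function has no failure, it wastes at most $s-m$ successes, and later duels can be charged only to $p$. If it fails at $t_i$, its wasted successes are at distinct positions of $[m,\min(s,t_i))$. Later duels can then be charged only to $c_i$ and to candidates in $(t_i,s)$. Including the failure at $t_i$, at most $s-m+2$ comparisons are wasted.
\end{proof}

\paragraph*{The \textsc{AperiodicTie} Function.}
Here $m\le2p$. There is no outlier, and one failure is allowed even if $p$ wins. If $c_K$ is not a long candidate, the function just compares $T[r]$ with $\gamma$.

If $c_K$ is long, then so is every $c_i$. The function maintains that the live ones form a range $c_i,\ldots,c_j$. It repeats the following step while no comparison has failed, $p$ is live, and $i<j$.

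Put $L=m-c_j$, $E=c_j-c_i$, and $D=c_j-p$. Since $\ell\ge L+E$, the block $U$ contains $[p-E,p+L+E)$. So Lemma~\ref{l:column} gives an integer $t$, and by periodicity we may take $t\in[m,F)$. The entries listed in that lemma are the predictions of $p,c_i,\ldots,c_j$ at $t$. They are equal with one exception, which belongs to $p$, $c_i$, or $c_j$. We compare $T[t]$ with the common letter.

\begin{lemma}\label{l:aperiodic}
A round that calls \textsc{AperiodicTie} is cheap.
\end{lemma}
\begin{proof}
Each comparison of the function eliminates an old candidate, whatever its outcome. So if the winner is new, every wasted comparison is chargeable.

Suppose that $c_K$ is long. Among the old candidates, a success eliminates only the exception, and a failure leaves only the exception. The loop thus ends in one of three states:
\begin{itemize}
\item there has been one failure, and one old candidate is live;
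\item there has been no failure, and two old candidates are live;
\item there has been no failure, and the leader is some $c_i$ with $i<K$.
\end{itemize}
An old winner sees at most one failure in total; in the last state this follows from Lemma~\ref{l:second}(c). New winners are covered by Lemma~\ref{l:tie}(c).

Suppose now that $c_K$ is not long. If the comparison with $\gamma$ fails, the only old candidates that can remain are $p$ and $c_K$. They win with one and two failures, respectively. For a new winner $s$, at most three comparisons are charged to old candidates and at most $s-m-1$ to new ones.

If the comparison succeeds, it eliminates $p$ and makes $c_1$ the leader. By Lemma~\ref{l:second}(c), an old winner sees at most one failure. By the same lemma, for a new winner $s\le r$ at most two comparisons are charged to old candidates. For $s>r$, apply Lemma~\ref{l:count}.
\end{proof}

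\paragraph*{The \textsc{Sweep} Function.}
Let $P$ be special. Then $R$ is a repetition of $a^\lambda w$, where $w$ begins and ends with letters other than $a$, and $|w|=p-\lambda<\kappa$. Hence
\[
P=a^k\,(w\,a^\lambda)^\nu\,w\,a^{k'}\qquad\text{for some }\nu\ge0.
\]
A non-unary border begins with $a^kw[0]$, which occurs in $R$ only at multiples of $p$. So every old candidate that is not a multiple of $p$ is at least $m-\kappa$.

The function is called with a position $G\ge m$ that satisfies two conditions.
\begin{enumerate}
\item[(S1)] The comparisons made so far in this round were at distinct positions of $[m,G)$.
\item[(S2)] At most one live candidate is smaller than $G-k$. If there is one, we denote it by $c$, and it predicts a letter other than $a$ at some position from $G$ on.
\end{enumerate}
For $t=G,G+1,\ldots$, the function performs two steps.
\begin{enumerate}
\item If $c$ is live and predicts a letter other than $a$ at $t$, compare $T[t]$ with this letter. Stop if the comparison succeeds.
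\item Compare $T[t]$ with $a$. Stop if the comparison fails.
\end{enumerate}
We then finish Phase~1 by duels. A success in Step~2 eliminates the candidate $t-k$. So when position $t$ is compared, the leader is $c$ or lies in $[t-k,t]$, and $t$ is in the window.

\begin{lemma}\label{l:sweep}
If \textsc{Sweep} stops at $t$, then one of the following holds for the winner $s$.
\begin{enumerate}
\item[(a)] $s=c$, and there is no failure from the call on.
\item[(b)] $s=t-k$. From the call on, there is at most one failure in Step~2. There is at most one other failure, and it eliminates $c$.
\item[(c)] $s>t$, and the excess is at most $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
When the function stops, it has learned that $T[t]\ne a$. This eliminates all candidates in $(t-k,t]$. Only $c$ and $t-k$ can remain among the candidates up to $t$. Every failure outside Step~2 eliminates the leader, and $c$ is not live after a failure in Step~2. This gives (a) and (b).

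For (c), the round has so far made at most $t-m+1$ comparisons, apart from a possible failure in Step~1. That failure and all later wasted duels are charged to $c$, to $t-k$, or to candidates in $(t,s)$. So at most $(t-m+1)+2+(s-t-1)=s-m+2$ comparisons are wasted.
\end{proof}

\begin{lemma}\label{l:special}
For a special pattern, Phase~1 can be carried out so that the round is cheap.
\end{lemma}
\begin{proof}
Let $\tau=m+\lambda-k'$. The candidate $p$ predicts $a$ on $[m,\tau)$ and $wa^{k'}$ on $[\tau,F)$. Note that $\tau-k=(\nu+1)p$. By~\eqref{e:excess}, the excess never exceeds the number of failures.

\emph{Case 1: $\nu=0$.} All old candidates, including $p$, are at least $m-\kappa>m/2$. Call \textsc{Sweep} with $G=m$. There is no $c$, so by Lemma~\ref{l:sweep} an old winner has excess at most $1$ and a new winner at most $2$.

\emph{Case 2: $\nu\ge1$ and $\lambda\ge k+k'$.} Call \textsc{Sweep} with $G=m$ and $c=p$. By Lemma~\ref{l:sweep}, the excess is $0$ if $p$ wins and at most $2$ in any case. Another old winner must be $t-k$, with $t\le m+k\le\tau$. As $\tau-k$ is a multiple of $p$, we have $t<\tau$. The failure in Step~2 then eliminates $p$, and it is the only failure.

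\emph{Case 3: $\nu\ge1$ and $\lambda<k+k'$.} Run the scan on the positions in $[F-k',F)$. By Lemma~\ref{l:second}(b), no tie occurs there. Suppose that a duel fails at $r$. If at least two candidates up to $r$ survive, finish by duels and apply Lemma~\ref{l:plain}. Otherwise call \textsc{Sweep} with $G=F$. The survivors in $(r,F)$ correspond to unary borders, so at most one live candidate is smaller than $F-k$.

Suppose instead that none of these duels fails, and consider a live candidate $d<F-k$ other than $p$. The prefix $P[0\dd F-d)$ is not unary and ends with $a^{k'}$. So $F-d\ge k+|w|+k'$, that is, $d\le\tau-k<m$. Thus $d$ is old and is not a multiple of $p$. It predicts its first letter other than $a$ at $d+k\in[m,\tau)$.

Now compare $T[m],\ldots,T[\tau-1]$ with $a$, and then $T[F-k'-1]$ with the last letter of $w$, stopping at the first failure. All of these letters are predictions of $p$. If there is no failure, every live candidate up to $F-k'-1$ is a multiple of $p$. No conflict with $p$ then remains, and $p$ wins. A failure at $u<\tau$ leaves at most the candidate $u-k$ below $F-k$. A failure at $F-k'-1$ leaves none. After either failure, call \textsc{Sweep} with $G=F$.

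Each call in this case follows exactly one failure and satisfies (S1). If $c$ exists, then $c\ge m-\kappa$. Its last letter other than $a$ is at $c+k+\nu p+|w|-1\ge F$, so (S2) holds too.

We apply Lemma~\ref{l:sweep}. If $c$ wins, there is one failure, and $c\ne p$. The candidate $t-k\ge F-k$ is new. If it wins and there is no $c$, there are at most two failures. If it wins and $c$ exists, there are at most three. The first was then a comparison with $a$ at some $u\in[m,F)$. Since $t-k$ survives it, $u<t-k$. Position $u$ is never compared again, because all conflicts after \textsc{Sweep} are at positions from $t-k$ on. By~\eqref{e:excess}, the excess is at most $2$.
\end{proof}

\paragraph*{Wrapping up.}
By Lemmas~\ref{l:plain}, \ref{l:periodic}, \ref{l:aperiodic}, and~\ref{l:special}, every complete round after the first is cheap. It remains to sum over the rounds.

\begin{theorem}\label{t:upper}
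For every pattern $P$ of length $m$ and every $n\ge m$, we have $c_P(n)\le n+\frac{12}{5m}(n-m)$. Consequently, for all $m\ge80$,
\[
1+\frac{12}{5m+80}\le C(m)\le1+\frac{12}{5m}.
\]
\end{theorem}
\begin{proof}
Let $c\le n-m$ be the leader at the last comparison, in the original numbering. The round containing this comparison may be incomplete. Imagine answering this comparison, and all further ones in the round, according to the predictions of $c$. This is consistent with the earlier answers of the round, since $c$ is live. The round then ends with winner $c$ and makes at least as many comparisons as before.

We may therefore assume that all rounds are complete and that they advance by $c$ in total. The first round, if it advances by $s$, costs at most $s+m$. Each later round that advances by $s$ costs at most $s+\frac{12s}{5m}$. The total is at most $m+c+\frac{12c}{5m}$. The lower bound is Theorem~\ref{t:lower}.
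\end{proof}

\section{Comparing Text Letters with Each Other}\label{sec:tt}

We now also allow comparisons ``$T[t]=T[t']$?'' within the window. The algorithm of Section~\ref{sec:upper} remains valid. The proof of Theorem~\ref{t:lower} does not, since comparing letters at distance two detects an alternating stretch regardless of its phase. We use a different pattern, over a larger alphabet.

\begin{theorem}
For every $m\ge66$, there is a pattern of length $m$ for which every on-line algorithm, even one that may compare two text letters, makes at least $\left(1+\frac{16}{7m+66}\right)n-\cO(m)$ comparisons on some text.
\end{theorem}
\begin{proof}
Lemma~\ref{l:adv} holds in this model, and only the count of successes needs a new argument. Form a graph on the text positions and one vertex for the pattern, with an edge for each success. A component that avoids the pattern vertex can be relabeled with a letter absent from $P$ without changing any answer. So all $N$ covered positions are connected to the pattern vertex, and there are at least $N$ successes.

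Choose $h\ge8$ with $8h+2\le m\le8h+9$. Let $\texttt{a},\texttt{b},x_0,\ldots,x_{h+1}$ be distinct letters, and let $u=\texttt{a}^h\,\texttt{b}\,\texttt{a}^h\,x_0\cdots x_{h+1}\,\texttt{a}$. Put $p=|u|=3h+4$, and define $R$ and $P$ from $u$ as in Theorem~\ref{t:lower}. Again $\per(P)=p$. With $s_1=7h+9$ and $s_2=7h+10\le m$, the three rows for $t\in[0,p)$ are
\[
\begin{array}{l|c|c|c}
R[t] & \texttt{a}^h\,\texttt{b} & \texttt{a}^h & x_0\cdots x_{h+1}\,\texttt{a}\\
R[t-s_1] & x_2\cdots x_{h+1}\,\texttt{a} & \texttt{a}^h & \texttt{b}\,\texttt{a}^h\,x_0x_1\\
R[t-s_2] & x_1\cdots x_{h+1} & \texttt{a}^h & \texttt{a}\,\texttt{b}\,\texttt{a}^h\,x_0
\end{array}
\]
Each lower row agrees with the first exactly in the middle part. Since $m\le2p+2h+1$, both $s_1$ and $s_2$ are periods of $P$. The hypothesis of Lemma~\ref{l:adv} follows for comparisons that involve at most one position of $[m,m+p)$.

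Consider a comparison of two distinct positions of $[m,m+p)$ that succeeds on $T_p$. Both letters in the first row must be \texttt{a}. If both positions lie in the middle part, the comparison succeeds in all rows. Otherwise, at one of the positions each lower row has a letter $x_i$, which occurs only once in that row. The comparison then fails in both lower rows. So Lemma~\ref{l:adv} applies, and $s_2\le(7m+66)/8$.
\end{proof}

\section{Related Work}\label{sec:related}

The Knuth--Morris--Pratt algorithm~\cite{KMP77} makes about $2n$ comparisons in the worst case. Colussi~\cite{Col91} achieved $3n/2$, and Galil and Giancarlo~\cite{GG92} achieved $4n/3$. Breslauer and Galil~\cite{BG93} obtained $n+\cO(n\log m/m)$, and Cole and Hariharan~\cite{CH97} removed the logarithm. Lower bounds were studied by Galil and Giancarlo~\cite{GG91} and strengthened in~\cite{CHPZ93,CHPZ95}. Without the on-line restriction, the best lower bound is about $(1+\frac{2}{m+3})n$~\cite{CHPZ95}. Paterson, Tassa, and Zwick~\cite{PTZ95} showed that comparing text letters with each other can help.

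Our proofs use several ideas from this line of work. Restarting from a known suffix of the pattern, at a cost of at most two extra comparisons, is the approach of Cole and Hariharan~\cite{CH97}. Their constant corresponds to paying twice for an advance of about $3m/4$. Charging comparisons to eliminated candidates and then verifying from right to left goes back to~\cite{Col91,BG93}. Duels are due to Vishkin~\cite{Vis85}, and a left-to-right pass over a run of one letter is used in~\cite{GG92}. Our adversary follows~\cite{CHPZ93,CHPZ95}. The new ingredients are the hard patterns, the resolution of ties through Lemmas~\ref{l:border} and~\ref{l:column}, and the counting argument of Lemma~\ref{l:count}.

A related measure is the number of text letters that must be read, where one query reveals a letter completely~\cite{Riv77,HHS18}. That number is at most $n$, so the extra term studied here does not arise.

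\section{Conclusions}\label{sec:concl}

The hardest patterns of length $m$ require $1+\frac{12}{5m}-\cO(m^{-2})$ pattern--text comparisons per text letter in the on-line model. Two related constants remain undetermined. If text letters may be compared with each other, the on-line constant lies in $[16/7,12/5]$. Without the on-line restriction, the constant lies in $[2,12/5]$. We also leave open whether our bound can be attained in $\cO(n)$ time after a preprocessing that is polynomial in $m$.

\end{document}
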